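# Ergodic mean field games with Hörmander diffusions and Hamiltonians of arbitrary growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dragoni and Feleqi solved the ergodic mean field game system for a Hörmander diffusion on the torus when the Hamiltonian grows at most linearly. For every Hörmander system, we prove existence for three classes of Hamiltonians: those with a linear lower bound and a quadratic upper bound; coercive ones of any power growth γ > 1; and, for Lipschitz couplings, a class containing every convex H(q), with no growth or coercivity condition. We also treat unbounded local couplings. An example shows that a two-sided growth bound of order γ > 1 is never sufficient by itself.

## 1. Introduction

Let $X_1,\dots,X_n$ be smooth vector fields on $\mathbb T=\mathbb R^d/\mathbb Z^d$ satisfying Hörmander's condition. Write
$$Xu=(X_1u,\dots,X_nu),\quad X_i^*=-X_i-\operatorname{div}X_i,\quad X^*F=\sum_i X_i^*F_i,\quad \mathcal L=-\tfrac12\sum_i X_i^2 .$$
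The sup norm is $\|\cdot\|$ and the Carnot–Carathéodory distance is $\varrho$. The Hölder seminorms $[\cdot]_\theta$ and the spaces $C^{k,\theta}_X$ refer to $\varrho$ and to derivatives along the $X_i$. Let $\mathcal M$ be the set of positive continuous probability densities on $\mathbb T$, with the sup norm.

Given continuous $H:\mathbb T\times\mathbb R^n\to\mathbb R$ and $g:\mathbb T\times\mathbb R^n\to\mathbb R^n$, we study
$$
\begin{cases}\mathcal Lu+\lambda+H(x,Xu)=V[m],\\ \mathcal L^*m-X^*\big(m\,g(x,Xu)\big)=0,\\ \int u=0,\quad m\in\mathcal M .\end{cases}\tag{1}
$$
In the game, $g=-D_qH$. A *solution* is a distributional solution $(\lambda,u,m)$ such that $u$, $Xu$ and $\mathcal Lu$ are continuous and $Xm\in L^2$.

### Known results

Dragoni and Feleqi [DF, Theorem 4.1] solved (1), with $u\in C^2_X$, when $|H|\le K(1+|q|)$, $H$ and $g$ are Hölder, and $V$ is continuous with bounded range in $C^{0,\theta}_X$. For quadratic growth they solved only the discounted system. Feleqi, Gomes and Tada [FGT] treated quadratic Hamiltonians through the Hopf–Cole transform. To my knowledge these are the best results on (1) for degenerate systems. In particular, they leave open $H=|q|^\gamma$ for every $\gamma>1$ other than $2$.

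For the time-dependent system, Mannucci, Marchi and Mendico [MMM] obtain short-time solutions with superlinear $H$ on homogeneous groups. Jiang, Ren, Wei and Xue [JRWX] treat Hörmander fields with $H=|q|^2/2$, again by Hopf–Cole.

The gradient bounds for degenerate viscous Hamilton–Jacobi equations in [AT] require coercivity in the full gradient. This fails wherever the $X_i$ do not span $\mathbb R^d$.

### New results

Consider three alternative hypotheses.

**(A)** $-K(1+|q|)\le H(x,q)\le K(1+|q|^2)$ for some $K$.

**(B)** There is $\gamma>1$ with the following property. Every sequence $R_k\to\infty$ has a subsequence along which $R_k^{-\gamma}H(x,R_kq)$ converges uniformly on $\mathbb T\times\{|q|\le1\}$, and the limit is Lipschitz in $q$ and positive for $q\ne0$.

**(C)** The functions $V[m]$ are uniformly Lipschitz in the Euclidean sense, $H$ is locally Lipschitz, and for each $\varepsilon\in(0,1]$ there is $K_\varepsilon>0$ such that, almost everywhere,
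$$|D_qH|+\frac{|D_xH|}{1+|q|}\le\varepsilon\,(q\cdot D_qH-H)+K_\varepsilon.\tag{2}$$

Hypothesis (B) holds for $H=c(x)|q|^\gamma+o(|q|^\gamma)$ with $c$ continuous and positive. By Arzelà–Ascoli, it also holds whenever $H\ge K^{-1}|q|^\gamma-K$ and $(1+|q|)|D_qH|+|D_xH|\le K(1+|q|)^\gamma$. Convexity is not needed.

Condition (2) holds for **every** convex $H=H(q)$. Indeed, $q\cdot DH(q)-H(q)\ge z\cdot DH(q)-H(z)$ for all $z$, and we may take $z$ of length $1/\varepsilon$ in the direction of $DH(q)$. The same argument covers $H=\Psi(S(x)q)+U(x)$ with $\Psi\in C^1$ convex and $S,U$ Lipschitz. Examples are $e^{|q|^2}$ and the noncoercive $q_1^{10}+e^{q_2}$.

**Theorem 1.** *Let $V:\mathcal M\to C(\mathbb T)$ be continuous with bounded range, and assume (A), (B) or (C). Then (1) has a solution with $u\in C^{1,\theta}_X$ and $m\in C^{0,\theta}_X$ for all $\theta\in(0,1)$. It has the following further properties.*

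1. *If $H$ is locally Hölder and $V[m]$ is Hölder, then $u\in C_X^{2,\theta}$ for some $\theta>0$.*
2. *Under (B), with $C$ depending only on $X$ and $H$,*
$$\|Xu\|^\gamma\le C\,(1+\|V[m]\|).\tag{3}$$
3. *Under (C), $u$ is Lipschitz in the Euclidean sense.*

Case (A) alone strictly contains [DF, Theorem 4.1].

Estimate (3) also allows unbounded local couplings. Let $d_j(x)$ be the dimension of the span at $x$ of the brackets of length at most $j$, with $d_0=0$. Put
$$Q=\max_x\sum_j j\,\big(d_j(x)-d_{j-1}(x)\big),\qquad \gamma'=\frac{\gamma}{\gamma-1}.$$

**Theorem 2.** *Assume (B) and $|g|\le K(1+|q|)^{\gamma-1}$. Let $V[m](x)=f(x,m(x))$, where $f$ is continuous on $\mathbb T\times[0,\infty)$ and $|f(x,m)|\le K(1+m^\alpha)$ with $\alpha>0$. Suppose that either*

*(a) $\alpha Q<\gamma'$; or*

*(b) $\alpha(Q-\gamma')<\gamma'$, $\ f\ge K^{-1}m^\alpha-K$, and $-g\cdot q-H\ge-K$.*

*Then (1) has a solution with the regularity stated in Theorem 1.*

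The last condition in (b) is automatic when $H$ is convex in $q$ and $g=-D_qH$. For the Laplacian, (a) is the range of Cirant [Ci]. In that case exponents larger than those in (b) are known for monotone power couplings; see [Ko]. The novelty of Theorem 2 lies in the degenerate case.

Some one-sided hypothesis on $H$ is necessary.

**Proposition 3.** *For every $X$, every bounded $V$ and every $\gamma>1$, there is a smooth $H$ with $|H|\le C(1+|q|^\gamma)$ for which (1) has no solution.*

*Proof.* Take a smooth $\chi$ equal to $\pm1$ on nonempty open sets $U_\pm$, and set $H=\chi(x)\big((1+|q|^2)^{\gamma/2}+\kappa\big)$. Fix nonzero $0\le\phi_\pm\in C_c^\infty(U_\pm)$. Given a solution, let $\phi=\phi_+$ if $\lambda\ge0$ and $\phi=\phi_-$ otherwise. Test the first equation with $\phi^{\gamma'}$. Integration by parts and Young's inequality give
$$\int\phi^{\gamma'}\big(|Xu|^\gamma+\kappa-\|V[m]\|\big)\le\Big|\int\phi^{\gamma'}\mathcal Lu\Big|\le C\int\phi^{\gamma'-1}|Xu|\le\int\phi^{\gamma'}|Xu|^\gamma+C'.$$
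Here $C'$ is independent of $u$ and $\kappa$, so this is impossible for large $\kappa$. ∎

Thus the quadratic hypothesis used in [DF] for the discounted system does not suffice for the ergodic one. Also, the exponent $1$ in the lower bound of (A) is optimal.

Sections 3–5 prove one a priori gradient bound for each hypothesis. Sections 6 and 7 deduce the theorems.

## 2. Preliminaries

All constants may depend on $X$. Put $A=\frac12\sum X_i^*X_i$ and $a_i=\frac12\operatorname{div}X_i$, so that $\mathcal L=A+a\cdot X$. Set $\beta=a-g$, and from now on write $H$ for $H+a\cdot q$. The equations become
$$Au+\lambda+H(x,Xu)=V[m],\qquad Am+X^*\big(m\,\beta(x,Xu)\big)=0.\tag{4}$$
Hypotheses (A), (B) and (C) are preserved. The last condition in Theorem 2(b) becomes $\beta\cdot q-H\ge-K$.

We use the following classical facts.

**(F1)** [NSW] Lebesgue measure is doubling for the $\varrho$-balls $B(x,r)$, and $|B(x,r)|\ge cr^Q$ for $r\le1$.

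**(F2)** [JS] The kernel $h_t(x,y)$ of the Markov semigroup $P_t=e^{-tA}$ is smooth, symmetric and positive. For $t\le1$ and every product $X^I$ of $|I|\le2$ of the fields,
$$|X^I_xh_t(x,y)|\le Ct^{-|I|/2}\,|B(x,\sqrt t)|^{-1}e^{-\varrho(x,y)^2/(Ct)}.$$

**(F3)** [BB] If $\mathcal Lu\in C^{k,\theta}_X$ with $k\ge0$ and $0<\theta<1$, then $u\in C^{k+2,\theta}_X$. Moreover $\bigcap_kC_X^{k,\theta}=C^\infty$.

**(F4)** [Hö, Bo] For smooth $b$ and $c$, distributional solutions of $Aw+b\cdot Xw+cw=0$ are smooth. A nonnegative solution that vanishes at one point vanishes identically.

Summing (F2) over dyadic annuli gives, for $t\le1$,
$$h_t\le Ct^{-Q/2},\qquad\int|X_x^Ih_t(x,y)|\Big(1+\frac{\varrho(x,y)}{\sqrt t}\Big)dy\le Ct^{-|I|/2}.\tag{5}$$
Combine this with symmetry, the identity $P_t=P_{t/2}P_{t/2}$, and $[\phi]_\theta\le2\|\phi\|^{1-\theta}\|X\phi\|^\theta$. For $t\le 1$ we obtain
$$\|XP_t\phi\|+\|P_tX_i^*\phi\|\le Ct^{-1/2}\|\phi\|,\qquad[XP_t\phi]_\theta+[P_tX_i^*\phi]_\theta\le Ct^{-(1+\theta)/2}\|\phi\|.\tag{6}$$

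For smooth $u$ we have
$$u=P_tu+\int_0^tP_sAu\,ds.\tag{7}$$
For $|I|=1,2$ we may write $X^IP_tu(x)=\int X^I_xh_t(x,y)\,(u(y)-u(x))\,dy$. Hence (5) gives $\|X^IP_tu\|\le Ct^{(1-|I|)/2}\|Xu\|$. Taking $t=r^2$ in (7) yields
$$r^\theta[Xu]_\theta\le C_\theta\big(\|Xu\|+r\|Au\|\big),\qquad0<r\le1.\tag{8}$$

Since $h_1\ge c>0$, the operator $P_1$ contracts oscillations, and $L^2$ norms of mean-zero functions, by the factor $1-c$. This gives the Poincaré inequality $\|\phi-\int\phi\|_{L^2}\le C\|X\phi\|_{L^2}$. Together with (6), it also shows that
$$G\phi=\int_0^\infty P_t\Big(\phi-\int\phi\Big)dt$$
defines a bounded operator $C(\mathbb T)\to C^{1,\theta}_X$ for each $\theta\in(0,1)$. It satisfies $AG\phi=\phi-\int\phi$ and $\int G\phi=0$.

The chain rule reads $A\Phi(u)=\Phi'(u)Au-\frac12\Phi''(u)|Xu|^2$. Suppose $z>0$ is smooth and $Az\ge-K(z+|Xz|)$. With $s=|Xz|/z$,
$$A\sqrt z\ge\Big(-\frac K2-\frac{Ks}2+\frac{s^2}8\Big)\sqrt z\ge-\frac{K+K^2}2\sqrt z .$$
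Differentiating $P_t\sqrt z$ in $t$, we conclude that
$$P_1\sqrt z\le e^{(K+K^2)/2}\sqrt z.\tag{9}$$

**Lemma 4.** *Let $u$ be smooth, with $Au\le K(1+|Xu|)$ and $\int e^{-\kappa(u-\min u)}\ge\delta$, where $\kappa,\delta>0$. Then $\operatorname{osc}u\le C(K,\kappa,\delta)$.*

*Proof.* Apply (9) to $z=1+\max u-u$ at a maximum point of $u$. Since $h_1\ge c$, this gives $\int\sqrt z\le C$. The set where $e^{-\kappa(u-\min u)}\ge\delta/2$ has measure at least $\delta/2$. On that set, $z\ge\operatorname{osc}u-\kappa^{-1}\log(2/\delta)$. ∎

## 3. The gradient bound under (A)

**Proposition 5.** *If $u$ is smooth and $-K(1+|Xu|^2)\le Au\le K(1+|Xu|)$, then $\|Xu\|\le C(K)$.*

*Proof.* Normalize $\min u=0$. We use the exponential substitutions that are classical for equations with quadratic growth.

*Step 1: oscillation.* Let $\kappa=4K$ and $w_\pm=e^{\pm\kappa u}$. Since $|Au|\le2K(1+|Xu|^2)$, the chain rule gives $Aw_\pm\le2K\kappa\,w_\pm$. Hence $w_-\le CP_1w_-\le C\int w_-$. As $\max w_-=1$, Lemma 4 gives $0\le u\le C_0$. So $w_\pm\le C$, and (7) gives
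$$w_\pm\le P_tw_\pm+Ct.$$

*Step 2: modulus of continuity.* Fix $x$. Let $u^+(r)$ and $u^-(r)$ be the supremum and infimum of $u$ on $B(x,r)$, and let $\omega=u^+-u^-$. For $\varepsilon,R\in(0,1]$ set $t=\varepsilon^2R^2$ and $r=\varepsilon^2R$. By (6), $P_tw_\pm$ oscillates by at most $C\varepsilon$ on $B(x,r)$. Therefore
$$e^{\pm\kappa u^\pm(r)}\le P_tw_\pm(x)+C\varepsilon.$$
By convexity, on $B(x,R)$ we have
$$e^{\kappa(u-u^+(R))}+e^{-\kappa(u-u^-(R))}\le1+e^{-\kappa\omega(R)}.$$
The left side is at most $C$ everywhere. By (5), $h_t(x,\cdot)$ has mass at most $C\varepsilon$ outside $B(x,R)$. Consequently
$$e^{\kappa(u^+(r)-u^+(R))}+e^{-\kappa(u^-(r)-u^-(R))}\le1+e^{-\kappa\omega(R)}+C\varepsilon.$$
Using $e^s\ge1+s$, we get
$$\kappa\big(\omega(R)-\omega(\varepsilon^2R)\big)\ge1-e^{-\kappa\omega(R)}-C\varepsilon.$$

Given $\delta\in(0,1)$, choose $\varepsilon$ with $C\varepsilon\le\frac12(1-e^{-\kappa\delta})$. As long as $\omega(R)>\delta$, replacing $R$ by $\varepsilon^2R$ lowers $\omega$ by a fixed amount. Since $\omega\le C_0$, there is $r_\delta>0$, independent of $x$ and $u$, with $\omega(r_\delta)\le\delta$.

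*Step 3: gradient.* We now have $|u(y)-u(x)|\le\delta+C_0\varrho(x,y)/r_\delta$ for all $x,y$. Suppose $M=\|Xu\|\ge1$. Then (5)–(7) give
$$M\le C\delta t^{-1/2}+C/r_\delta+C\sqrt t\,M^2,\qquad 0<t\le1,$$
with $C$ independent of $\delta$. The choice $t=\delta/M^2$ gives $M\le2C\sqrt\delta\,M+C/r_\delta$. Now fix $\delta$ small. ∎

## 4. The gradient bound under (B)

We argue by blow-up, a method used for the Laplacian in [CV]. The Euclidean Liouville theorem behind that method is proved by Bernstein's technique. Here we use central translations instead, in the spirit of the Choquet–Deny theorem and of Margulis [Ma].

Let $\mathbb G$ be a Carnot group with identity $e$, dilations $\delta_r$ and left-invariant generators $Y_1,\dots,Y_n$. Put $A_{\mathbb G}=-\frac12\sum Y_i^2$, and let $B_R$ be the Carnot–Carathéodory ball of radius $R$ about $e$. Haar measure is bi-invariant, and $|B_R|$ is a constant times a power of $R$. The heat kernel $\Gamma_t$ of $A_{\mathbb G}$ is a positive Schwartz function [VSC, Chapter IV].

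**Theorem 6 (Liouville theorem).** *Let $F$ be Lipschitz on $\{|q|\le1\}$ and positive for $q\ne0$. Suppose that $v$ and $Yv$ are continuous on $\mathbb G$, that $|Yv|\le1$, and that $A_{\mathbb G}v+F(Yv)=0$ in distributions. Then $v$ is constant.*

*Proof.* Fix $0\le\chi\in C_c^\infty(B_2)$ with $\chi=1$ on $B_1$. Testing the equation with $y\mapsto\chi(\delta_{1/R}(x^{-1}y))$ gives $\int_{xB_R}F(Yv)\le C|B_R|/R$. For each $\varepsilon>0$ we have $|q|\le\varepsilon+C_\varepsilon F(q)$ on the unit ball. Hence
$$\sigma(R):=\sup_x\frac1{|B_R|}\int_{xB_R}|Yv|\longrightarrow0\qquad\text{as }R\to\infty.\tag{10}$$

Let $\mathbb G_1=\mathbb G$ and $\mathbb G_{j+1}=[\mathbb G,\mathbb G_j]$. We show by descending induction that $v$ is constant on the cosets of $\mathbb G_j$. This is trivial for large $j$, and the case $j=1$ is the theorem.

Assume the claim for $j+1$, and let $z\in\mathbb G_j$. Since $z$ is central modulo $\mathbb G_{j+1}$,
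$$\phi(x):=v(zx)-v(x)=v(xz)-v(x).$$
Join $e$ to $z$ by a unit-speed horizontal curve $\zeta:[0,l]\to\mathbb G$. The second expression for $\phi$ gives
$$|\phi(x)|\le\int_0^l|Yv|(x\zeta(s))\,ds\le l.\tag{11}$$
Put $S=\sup\phi$ and $w=S-\phi\ge0$. The left translate $v(z\,\cdot)$ solves the same equation as $v$. So the first expression for $\phi$ gives $|Yw|\le2$ and $|A_{\mathbb G}w|\le\operatorname{Lip}(F)\,|Yw|$.

The proof of (9) applies on $\mathbb G$ to $w+\varepsilon$. The chain rule is justified by mollifying with left translations, which commute with the $Y_i$. Integration against $\Gamma_t$ is justified because $w$, $Yw$ and $A_{\mathbb G}w$ are bounded. Letting $\varepsilon\to0$, we obtain
$$\int\Gamma_1(y)\sqrt{w(xy)}\,dy\le C\sqrt{w(x)}.$$

Choose $x_k$ with $w(x_k)\to0$. Since $w$ is bounded and $\Gamma_1>0$, we have $w(x_k\,\cdot)\to0$ in $L^1_{\rm loc}$. By (11) and the right invariance of Haar measure, for every $R$,
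$$S=\lim_k\frac1{|B_R|}\int_{B_R}\phi(x_ky)\,dy\le l\,\frac{|B_{R+l}|}{|B_R|}\,\sigma(R+l).$$
By (10), $S\le0$. Applying this also to $z^{-1}$ gives $v(xz)=v(x)$ for all $x$, which completes the induction. ∎

Now let brackets of length at most $s$ span $\mathbb R^d$ at every point. Take $\mathbb G$ to be the free Carnot group of step $s$ on $n$ generators.

**Lemma 7.** *Let $x_k\to x_\infty$ in $\mathbb T$ and $r_k\to0^+$. There are smooth maps $\pi_k$ into $\mathbb T$ and smooth vector fields $Y_i^k$, defined on any given bounded subset of $\mathbb G$ for large $k$, such that:*

1. *$\pi_k(e)=x_k$, and $\pi_k\to x_\infty$ locally uniformly;*
2. *$Y_i^k(\phi\circ\pi_k)=r_k(X_i\phi)\circ\pi_k$ for smooth $\phi$, and $Y^k_i\to Y_i$ in $C^\infty_{\rm loc}$;*
3. *for each $\varepsilon>0$, every $y\in\mathbb G$ has a neighbourhood $O$ with $\operatorname{diam}_\varrho\pi_k(O)\le\varepsilon r_k$ for large $k$.*

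*Proof.* We use the Rothschild–Stein lifting and approximation theorems [RS, Theorems 4 and 5]; see also [BB]. They provide fields $\widetilde X_i$ near $(x_\infty,0)$ in a product $\mathbb T\times\mathbb R^{d'}$ that project to the $X_i$. For $\eta$ near $(x_\infty,0)$, they also provide charts $\Theta_\eta$ with values in $\mathbb G$, depending smoothly on $\eta$, with $\Theta_\eta(\eta)=e$. In these charts $\widetilde X_i=Y_i+R_i^\eta$, where $R_i^\eta$ has local degree at most $0$. In particular, the pull-backs $\delta_r^*R_i^\eta$ stay bounded in $C^\infty_{\rm loc}$ as $r\to0$, locally uniformly in $\eta$.

Put $\eta_k=(x_k,0)$, $\pi_k=\mathrm{pr}_{\mathbb T}\circ\Theta_{\eta_k}^{-1}\circ\delta_{r_k}$ and $Y_i^k=Y_i+r_k\delta_{r_k}^*R_i^{\eta_k}$. This gives 1 and 2.

For 3, the usual proof of Chow's theorem provides a composition of flows
$$\Psi(t)=e^{t_NY_{i_N}}\circ\dots\circ e^{t_1Y_{i_1}}(y)$$
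and a point $t^0$ with $\sum|t^0_j|<\varepsilon/2$, such that $\Psi(t^0)=y$ and $\Psi$ is a submersion at $t^0$. The corresponding maps built from $Y^k$ converge to $\Psi$ in $C^1$. For large $k$, their images of $\{\sum|t_j|<\varepsilon/2\}$ therefore contain a fixed neighbourhood $O$ of $y$. Finally, $\pi_k$ sends integral curves of $Y_i^k$ to integral curves of $r_kX_i$. ∎

**Proposition 8.** *Under (B) there is $C=C(X,H)$ such that every smooth $u$ satisfies*
$$\|Xu\|^\gamma\le C\big(1+\|Au+H(\cdot,Xu)\|\big).$$

*Proof.* Otherwise there are $u_k$ and $x_k$ with
$$M_k=\|Xu_k\|=|Xu_k(x_k)|\to\infty,\qquad\|Au_k+H(\cdot,Xu_k)\|=o(M_k^\gamma).$$
Pass to a subsequence with $x_k\to x_\infty$ and $M_k^{-\gamma}H(x,M_kq)\to H_\infty(x,q)$ as in (B). Set
$$r_k=M_k^{1-\gamma},\qquad U_k=\frac{u_k-u_k(x_k)}{M_kr_k},\qquad q_k=r_kXU_k=\frac{Xu_k}{M_k}.$$
Then $r_k\to0$ and $|q_k|\le1=|q_k(x_k)|$. Since $r_k^2\mathcal LU_k=M_k^{-\gamma}Au_k+r_k\,a\cdot q_k$, we have
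$$r_k^2\mathcal LU_k+H_\infty(x,q_k)\to0\quad\text{uniformly}.\tag{12}$$
Also $r_k\|Au_k\|\le CM_k$. Using (8), we get
$$|U_k(x)-U_k(x')|\le\frac{\varrho(x,x')}{r_k},\qquad|q_k(x)-q_k(x')|\le C\Big(\frac{\varrho(x,x')}{r_k}\Big)^{1/2}.$$

By Lemma 7, the functions $v_k=U_k\circ\pi_k$ and $Y^kv_k=q_k\circ\pi_k$ are locally equicontinuous, and $v_k(e)=0$. Along a subsequence they converge locally uniformly to $v$ and $q$.

Since $Y^k\to Y$ in $C^\infty_{\rm loc}$, we may pass to the limit in distributions. This gives $q=Yv$ and, from (12),
$$A_{\mathbb G}v+H_\infty(x_\infty,Yv)=0.$$
But $|Yv|\le1=|Yv(e)|$, which contradicts Theorem 6. ∎

## 5. The gradient bound under (C)

Condition (2) is of the type used in Bernstein's method (compare [Ba]). We combine that method with a probabilistic form of Evans's adjoint method [Ev]. The key observation is that an $L^1$ bound on the drift along trajectories keeps the law of the diffusion close, in total variation, to the smooth kernel $h_t$.

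For smooth $b$, write $A_b=A+b\cdot X$.

**Lemma 9.** *Let $w\ge0$ be smooth with $w(x_0)=0$. Suppose $A_bw\ge\psi-K$, where $\psi$ is continuous and $\psi\ge\delta|b|$ with $\delta>0$. Let $\xi$ be the diffusion with generator $-A_b$ started at $x_0$. Then*
$$\mathbb E\,w(\xi_t)+\mathbb E\int_0^t\psi(\xi_s)\,ds\le Kt\qquad(t\ge0).\tag{13}$$
*Moreover, for each $T\in(0,\frac12]$ there is $t\in[T,2T]$ such that*
$$|\mathbb E\,\phi(\xi_t)-P_t\phi(x_0)|\le CK\delta^{-1}\sqrt T\,\|\phi\|\qquad\text{for all smooth }\phi,\tag{14}$$
*where $C$ depends only on $X$.*

*Proof.* Inequality (13) follows from Dynkin's formula. Itô's formula for $s\mapsto P_{t-s}\phi(\xi_s)$ gives
$$\mathbb E\,\phi(\xi_t)-P_t\phi(x_0)=-\mathbb E\int_0^t(b\cdot XP_{t-s}\phi)(\xi_s)\,ds.$$
By (6), the right side is at most $C\|\phi\|J(t)$ in absolute value, where
$$J(t)=\int_0^t(t-s)^{-1/2}\,\mathbb E|b(\xi_s)|\,ds.$$
Fubini's theorem and (13) give $\int_0^{2T}J\le2\sqrt{2T}\cdot2TK/\delta$. So $J(t)\le6K\delta^{-1}\sqrt T$ for some $t\in[T,2T]$. ∎

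**Proposition 10.** *Let $H$ be smooth, satisfy (2), and satisfy $|H|\le K$ for $|q|\le1$. If $u$ is smooth and $Au+H(x,Xu)=0$, then its Euclidean gradient satisfies $\|Du\|\le C$. Here $C$ depends only on $X$, $K$ and the constants $K_\varepsilon$.*

*Proof.* Normalize $\min u=0$. Put
$$\Lambda=q\cdot D_qH-H,\qquad b=D_qH(x,Xu),\qquad\ell=\Lambda(x,Xu)+K_1.$$
By (2) with $\varepsilon=1$ and by the equation,
$$\ell\ge|b|,\qquad A_bu=\ell-K_1.$$

*Step 1: oscillation.* For a unit vector $q$, the function $s\mapsto(H(x,sq)-K_1)/s$ has derivative $(\Lambda(x,sq)+K_1)/s^2\ge0$. Hence $H\ge-C(1+|q|)$ everywhere, and so $Au\le C(1+|Xu|)$.

Apply Lemma 9 with $w=u$, $\psi=\ell$ and $\phi=e^{-u}\ge1-u$. For some $t\in[T,2T]$ it gives
$$P_te^{-u}(x_0)\ge1-2K_1T-CK_1\sqrt T.$$
Fix $T$ so that the right side is at least $\frac12$. By (5), $\int e^{-u}\ge c$. Lemma 4 now gives $0\le u\le C_0$, and we may assume $C_0\ge1$.

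*Step 2: a Bernstein inequality.* Let $p=Du$, $W=(1+|p|^2)^{1/2}$ and $N=\max W$. There are smooth matrix functions $S_i$ with $D(X_i\phi)=(X_i+S_i)D\phi$. Hence $D(X_i^2u)=(X_i+S_i)^2p$, and
$$|D(Au)-Ap|\le C(|Xp|+|p|).$$
Differentiating the equation therefore gives
$$|A_bp|\le C|Xp|+C(1+|b|)|p|+|D_xH(x,Xu)|.$$
Since $1+|Xu|\le CN$, condition (2) implies that for every $\varepsilon>0$,
$$|A_bp|\le C|Xp|+(\varepsilon\ell+C_\varepsilon)N.\tag{15}$$
Consequently
$$A_b(W^2)=2p\cdot A_bp-|Xp|^2\le-\tfrac12|Xp|^2+(2\varepsilon\ell+C'_\varepsilon)N^2.$$

Fix $\delta=1/(4C_0)$ and $\varepsilon=\delta/2$. Let $x_0$ now be a maximum point of $\Phi=W^2/N^2-2\delta u$. Then
$$W(x_0)^2/N^2\ge\max\Phi\ge1-2\delta C_0=\tfrac12.$$
The function $w=\Phi(x_0)-\Phi\ge0$ satisfies
$$A_bw\ge\psi-C,\qquad\text{where }\psi=\frac{|Xp|^2}{2N^2}+\delta\ell\ge\delta|b|.$$
Also, (15) gives $|A_bp|\le CN(1+\psi)$.

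*Step 3: smoothing.* Apply Lemma 9 to this $w$, with a new $T\in(0,\frac12]$ and the corresponding $t$. Dynkin's formula and (13) give the first estimate below, and (14) gives the second:
$$|p(x_0)-\mathbb E\,p(\xi_t)|\le CNT,\qquad|\mathbb E\,p(\xi_t)-P_tp(x_0)|\le CN\sqrt T.$$
Since $h$ is smooth on $[T,2T]\times\mathbb T\times\mathbb T$, integration by parts gives
$$|P_tp(x_0)|=\Big|\int D_yh_t(x_0,y)\,u(y)\,dy\Big|\le C_T.$$
Altogether,
$$N/\sqrt2\le1+|p(x_0)|\le1+C_T+CN\sqrt T,$$
with $C$ independent of $T$. Choosing $T$ small bounds $N$. ∎

## 6. Proof of Theorem 1

**Lemma 11.** *For smooth $b$, the equation $Am+X^*(mb)=0$ has exactly one solution among probability measures, and it is a smooth positive function. Let $B=1+\|b\|$. There is $c_0=c_0(X)\in(0,1]$ such that*
$$\|m\|\le2\|P_tm\|\qquad\text{for }0<t<c_0B^{-2}.\tag{16}$$
*Moreover, $\|m\|+[m]_\theta+\|1/m\|+\|Xm\|_{L^2}$ is bounded in terms of $\theta\in(0,1)$ and an upper bound for $B$.*

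*Proof.* The diffusion generated by $-A_b$ has an invariant probability measure because $\mathbb T$ is compact. Every probability solution is smooth and positive by (F4). If $m_1,m_2$ are two solutions, (F4) applied to $m_1-(\min m_1/m_2)\,m_2$ shows that they coincide. (Compare [DF, Lemma 3.5].)

By (7),
$$m=P_tm-\int_0^tP_sX^*(mb)\,ds.$$
So (6) gives $\|m\|\le\|P_tm\|+CB\sqrt t\,\|m\|$, which proves (16). By (5), $\|m\|\le CB^Q$. The same formula with $t=1$ then bounds $[m]_\theta$.

The function $\zeta=\log m$ satisfies
$$A\zeta=-X^*b+b\cdot X\zeta+\tfrac12|X\zeta|^2\ge-X^*b-B^2+\tfrac14|X\zeta|^2.$$
Integration gives $\|X\zeta\|_{L^2}\le2B$, which bounds $\|Xm\|_{L^2}$. The set $\{m\ge\frac12\}$ has measure at least $1/(2\|m\|)$, and $|\zeta|\le C(B)$ on it. The Poincaré inequality therefore gives $\|\zeta\|_{L^2}\le C(B)$. Finally, (6) and (7) give $\zeta\ge P_1\zeta-CB-B^2\ge-C(B)$. ∎

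We now prove Theorem 1.

*Step 1: smoothing $H$.* Let $0<\eta\le\frac12$. Under (A) or (B), use a partition of unity to choose a smooth $H_\eta$ with $|H_\eta-H|\le\eta$ everywhere.

Under (C), let $H_\eta=\langle H\rangle$, where $\langle\cdot\rangle$ denotes mollification in $(x,q)$ at scale $\eta$. Then (2) holds uniformly in $\eta$. To see this, let $\Lambda$ and $\Lambda_\eta$ be the expressions $q\cdot D_qH-H$ for $H$ and $H_\eta$. We have
$$\Lambda_\eta\ge\langle\Lambda\rangle-\tfrac12\langle|D_qH|\rangle\ge\tfrac12\big(\langle\Lambda\rangle-K_1\big).$$
Hence the left side of (2) for $H_\eta$ is at most
$$2\varepsilon\langle\Lambda\rangle+2K_\varepsilon\le4\varepsilon\Lambda_\eta+2K_1+2K_\varepsilon.$$

*Step 2: a fixed point problem.* Let $E=\{v\in C^1_X:\int v=0\}$, and let $J_\eta$ be a standard mollifier on $\mathbb T$. For $v\in E$, let $m_v$ be given by Lemma 11 with drift $b_v=J_\eta\,\beta(\cdot,Xv)$, and put $f_v=J_\eta V[m_v]$. The bounds and the uniqueness in Lemma 11 show that $v\mapsto m_v$ is continuous from $E$ to $\mathcal M$.

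For $\tau\in[0,2]$, define
$$\mathcal T_\tau v=G\Big[(\tau-1)_+\big(f_v-H_\eta(\cdot,0)\big)-\min(\tau,1)\big(H_\eta(\cdot,Xv)-H_\eta(\cdot,0)\big)\Big].$$
This is a continuous compact map $[0,2]\times E\to E$, and $\mathcal T_0=0$.

If $u=\mathcal T_\tau u$, then $Au+\lambda$ equals the expression in square brackets, where $\lambda$ is the mean of that expression. Since $u\in C^{1,\theta}_X$ and $f_u$ is smooth, repeated use of (F3) shows that $u$ is smooth.

*Step 3: bounds on fixed points.* Suppose $\tau\le1$. Evaluating the equation at the extrema of $u$ gives $\lambda=0$. Then $A_bu=0$ with the smooth drift $b=\tau\int_0^1D_qH_\eta(x,sXu)\,ds$. By (F4), $u=0$.

Suppose $\tau\ge1$. Then
$$Au+H_\eta(x,Xu)=f-\lambda,\qquad f=(\tau-1)f_u+(2-\tau)H_\eta(\cdot,0).$$
Evaluating at the extrema gives $|\lambda|\le\|f-H_\eta(\cdot,0)\|$. Thus
$$|\lambda|+\|f\|\le C\,(1+\|V[m_u]\|),$$
with $C$ depending only on $H$.

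Under (A), apply Proposition 5. Under (B), apply Proposition 8, which gives $\|Xu\|^\gamma\le C(1+\|V[m_u]\|)$. Under (C), $f$ is uniformly Lipschitz, so Proposition 10 applies to $H_\eta-f+\lambda$ with uniform constants.

In every case $\|Xu\|$, and hence the norm of $u$ in $E$, is bounded independently of $\tau$ and $\eta$. The Leray–Schauder theorem [GT, Theorem 11.6] yields a fixed point $u_\eta$ of $\mathcal T_2$. Denote the associated constant, drift and density by $\lambda_\eta$, $b_\eta$ and $m_\eta$.

*Step 4: the limit.* Since $\|Xu_\eta\|\le C$, the argument of $G$ is uniformly bounded. So $u_\eta$ is bounded in every $C^{1,\theta}_X$. The drifts $b_\eta$ are uniformly bounded, so the bounds of Lemma 11 are uniform too.

Along a sequence $\eta\to0$, the quantities $\lambda_\eta,u_\eta,Xu_\eta,m_\eta$ converge uniformly to $\lambda,u,Xu,m$. The limit satisfies $m\in\mathcal M$, $Xm\in L^2$ and the stated Hölder bounds. It follows that $J_\eta V[m_\eta]\to V[m]$, $b_\eta\to\beta(\cdot,Xu)$ and $Au_\eta\to Au$ uniformly. Hence $(\lambda,u,m)$ solves (4).

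Assertions 2 and 3 pass to the limit from Step 3. Assertion 1 follows from (F3). ∎

Two further properties pass to the limit. One is (16), with $b=\beta(\cdot,Xu)$. The other comes from testing the equation for $m_\eta$ with $u_\eta$:
$$\int m\,\big(Au+\beta(x,Xu)\cdot Xu\big)=0.\tag{17}$$

## 7. Proof of Theorem 2

For $k\ge1$, the coupling $V_k[m]=f(\cdot,\min(m,k))$ is continuous and bounded. Let $(\lambda,u,m)$ be the solution constructed in Section 6 for $V_k$. Put $\mu=\min(m,k)$ and $M=\|\mu\|\in[1,k]$. It suffices to bound $M$ independently of $k$, because then $\mu=m$ for large $k$.

By (3), $\|Xu\|\le CM^{\alpha/\gamma}$. Hence $1+\|\beta(\cdot,Xu)\|\le CM^{\alpha/\gamma'}$. By (16) and (5), with $t=cM^{-2\alpha/\gamma'}$ and $c$ small,
$$M\le2\|P_tm\|,\qquad h_t\le CM^{\alpha Q/\gamma'}.\tag{18}$$

In case (a), (18) gives $M\le CM^{\alpha Q/\gamma'}$. The exponent is less than $1$, so $M$ is bounded.

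In case (b), (17) and the first equation of (4) give $\int m\,f(x,\mu)\le\lambda+K$. Hypothesis (B) implies that $H$ is bounded below. Integrating the first equation therefore gives $\lambda\le C+K\int\mu^\alpha$. Thus
$$\int m\mu^\alpha\le C+C\int\mu^\alpha.$$
Since $\mu^\alpha\le\varepsilon\,m\mu^\alpha+\varepsilon^{-\alpha}$ for every $\varepsilon>0$, we conclude that $\int m\mu^\alpha\le C$.

Where $m>M/4$ we have $\mu\ge M/4$. So $m\le M/4+(4/M)^\alpha m\mu^\alpha$ everywhere. Inserting this in (18) gives
$$M\le\tfrac12M+CM^{\alpha Q/\gamma'-\alpha}.$$
The last exponent is less than $1$ exactly when $\alpha(Q-\gamma')<\gamma'$. Hence $M$ is bounded. ∎
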